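# The Pion Transition Form Factor Is Bounded by the Pion Charge Form Factor

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We derive an inequality connecting the double off-shell $\pi^0$ transition form factor $F$ to the pion charge form factor $F_\pi$ and the hadronic vacuum polarization. It holds at leading order in $1/N_c$ and follows from unitarity, a dispersion relation, and light-front current algebra. If $F_\pi$ falls at least like a monopole, then $F=O\big((\ln Q^2)^{3/2}/Q^2\big)$ uniformly in the spacelike region, where $Q^2$ is the larger photon virtuality. Up to logarithms, this improves the $O(1/Q)$ bound of Terazawa and West by a full power of $Q$, and the new power is optimal. In logarithmic mean square, $Q^2F$ grows at most like $(\ln Q^2)^{1/2}$. This excludes the power-like and logarithmic asymptotics proposed to explain the BaBar data. No light-cone expansion is used. For $N_c=3$ we obtain the uniform bound from an explicit hypothesis on the off-forward Compton amplitude.

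## 1 Introduction – Scope of this work

### 1.1 Motivation

The workshop report [1] stresses that on-shell, single off-shell, and double off-shell transition form factors belong to a single function. It illustrates their relations mainly with vector meson dominance (VMD). At low energies, dispersion theory has since made these relations quantitative [2]. At large virtualities the situation is as follows.

- Collinear factorization predicts $Q^2F\to2f_\pi$ for one real photon [3]. The perturbative corrections are known to high orders [4].
- The BaBar data [5] were fitted by $Q^2F\propto(Q^2)^{0.25}$. Belle did not confirm this rise [6], and some tension persists [7].
- Several explanations of the rise give up factorization. They lead to $Q^2F\sim\ln Q^2$ [8], to $Q^2F\sim\ln^2Q^2$, or even to a constant $F$; see Ref. [9] and references therein.

A calculation that assumes factorization cannot rule out the last group of proposals. To our knowledge, the strongest bound that does not assume it is still that of Terazawa and West (TW) [10,11],

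$$
F=O(1/Q). \tag{1}
$$

It follows from the Schwarz inequality, Bjorken scaling, and an unsubtracted dispersion relation. Equation (1) allows both the power-like and the logarithmic rise. In the BaBar range it lies an order of magnitude above the data, and it is evaded by a subtraction constant [9].

The TW argument uses the forward Compton amplitude of the pion. That amplitude sums over intermediate states of all spins, although only spin one couples to the second photon. We instead superpose different transverse momentum transfers *before* applying the Schwarz inequality. The off-forward Compton amplitude then appears, and at large $N_c$ current algebra bounds it by $F_\pi$. The general inequality is Eq. (14). Its main consequences are the uniform bound (20) and the growth bound (24).

Several ingredients come from earlier work. The Schwarz argument is that of Refs. [10,11], and the sum rule is due to Fubini, Dashen, and Gell-Mann [12]. Off-forward positivity is familiar from generalized parton distributions [13]. Light-cone sum rules also reach the real photon by a dispersion relation in its virtuality [14]. Model studies have found that a BaBar-like rise comes with too hard a charge form factor [15]. Large-$N_c$ positivity has recently been applied to $F_\pi$ itself [16].

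### 1.2 Generalities and assumptions

With $j_\mu$ the electromagnetic current in units of $e$, we define

$$
i\int d^4z\,e^{iq_1\cdot z}\langle0|T\,j_\mu(z)j_\nu(0)|\pi^0(q_1+q_2)\rangle
=-\epsilon_{\mu\nu\alpha\beta}\,q_1^\alpha q_2^\beta\,F(q_1^2,q_2^2). \tag{2}
$$

The form factor $\mathcal F_{\pi^0}$ of Ref. [1] equals $e^2F$. For spacelike photons we write

$$
f(x,y)=F(-x,-y)=f(y,x),\qquad x,y\ge0 .
$$

Likewise, $F_\pi(t)$ denotes the charge form factor at spacelike virtuality $t\ge0$. Logarithms are taken of virtualities in GeV$^2$. The letter $C$ denotes constants independent of all virtualities.

Let $R_1(s)$ be the isovector part of the $R$ ratio of $e^+e^-$ annihilation. We will need

$$
\Phi(y)=y\int\frac{ds\,R_1(s)}{s(s+y)},\qquad L(y)=\int_0^y dt\,|F_\pi(t)|. \tag{3}
$$

Our assumptions are the following.

**(A) Analyticity.** At fixed spacelike or vanishing virtuality of one photon, $F$ obeys a once-subtracted dispersion relation in the other. The cut starts at a positive threshold, and its discontinuity is given by unitarity. The growth is at most polynomial: for some $p\ge0$,
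$$|f(x,z)|\le C(1+x+|z|)^p\qquad(x\ge0,\ \mathrm{Re}\,z\ge0).$$
A non-vanishing constant at infinity is therefore allowed.

**(B) Short distances.** The local operator product expansion gives, for $y\to\infty$ [17],

$$
y\,f(y,y)\to\tfrac23f_\pi,\qquad \Phi(y)/\ln y\to N_c/2 . \tag{4}
$$

Here $f_\pi\simeq92$ MeV. Only equal virtualities enter, so no distribution amplitude is involved.

**(C) Current algebra.** Let $J_a^\mu$ be the isospin currents and $J_a^+=J_a^0+J_a^3$. On the plane $z^+=0$ define
$$I_a(\mathbf k)=\int dz^-d^2\mathbf z\,e^{i\mathbf k\cdot\mathbf z}J_a^+(z),$$
normalized so that $I_a(\mathbf 0)$ is the isospin. These operators obey

$$
[I_a(\mathbf k),I_b(\mathbf k')]=i\epsilon_{abc}I_c(\mathbf k+\mathbf k'), \tag{5}
$$

and the pion matrix elements of Eq. (5) are saturated by physical states. This is the Fubini–Dashen–Gell-Mann sum rule [12]; see Ref. [18] for the light-front formulation.

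**(D) Large $N_c$.** Isospin is exact, and we work at leading order in $1/N_c$ with the quark charges held fixed [19]. A current then connects the pion only to one-meson states, none of which has isospin 2. The OZI rule is exact.

Nothing is assumed about the masses or couplings of the mesons. The falloff of $F_\pi$ is used only where stated. In Sect. 2.7, (C) and (D) are replaced by a different hypothesis.

## 2 Relations between the charge and transition form factors

### 2.1 A positive kernel from current algebra

Let $|n\rangle$ run over the hadronic states with momentum $P$, where $P^+$ is fixed and $\mathbf P_\perp=0$. Their squared masses are $s_n$. Let $|\pi(-\mathbf k)\rangle$ be a pion with the same plus momentum and with transverse momentum $-\mathbf k=-(k_1,k_2)$. The momentum transfer has no plus component, so its virtuality is $\mathbf k^2$ for every $n$. Define

$$
a_n(\mathbf k)=\frac{\langle n|J_3^+(0)|\pi^0(-\mathbf k)\rangle}{2P^+},\qquad
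b_n(\mathbf k)=\frac{\langle n|J_1^+(0)-iJ_2^+(0)|\pi^+(-\mathbf k)\rangle}{2P^+}. \tag{6}
$$

With $I_\pm=I_1\pm iI_2$, Eq. (5) gives
$$[I_+(-\mathbf k'),I_-(\mathbf k)]=2I_3(\mathbf k-\mathbf k'),\qquad I_+(-\mathbf k')=I_-(\mathbf k')^\dagger .$$
We take this relation between $\langle\pi^+(-\mathbf k')|$ and $|\pi^+(-\mathbf k)\rangle$. The ordering $I_-I_+$ has intermediate states with $I_3=2$ and vanishes by (D). Hence

$$
\sum_nb_n(\mathbf k')^*\,b_n(\mathbf k)=2F_\pi\big((\mathbf k-\mathbf k')^2\big). \tag{7}
$$

For isoscalar states, isospin symmetry gives $b_n=\sqrt2\,a_n$ up to a fixed phase. Let $u$ be any finite complex measure of compact support in the $\mathbf k$ plane. We integrate Eq. (7) with $du^*(\mathbf k')\,du(\mathbf k)$ and drop the non-negative isovector terms:

$$
\sum_{n:\,I=0}\Big|\int du(\mathbf k)\,a_n(\mathbf k)\Big|^2\le E[u],
\qquad
E[u]\equiv\iint du^*(\mathbf k')\,du(\mathbf k)\,F_\pi\big((\mathbf k-\mathbf k')^2\big). \tag{8}
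$$

Equation (7) also implies $|F_\pi|\le1$. In position space, $E[u]$ is the squared Fourier transform of $u$ averaged over the transverse charge density of the pion [20].

### 2.2 The general inequality

One photon in Eq. (2) is isoscalar and the other isovector. Thus $f(x,y)=f_{sv}(x,y)+f_{sv}(y,x)$, where the first argument of $f_{sv}$ belongs to the isoscalar photon.

By (D), both currents attach to the same quark loop as the pion. The strange quark then decouples, and the isoscalar current reduces to
$$j_S^\mu=\tfrac16(\bar u\gamma^\mu u+\bar d\gamma^\mu d).$$
The two assignments of the currents have the same flavor trace, so

$$
f(x,y)=2f_{sv}(x,y). \tag{9}
$$

Let $v_n=\langle n|j_S^{\mu=1}(0)|0\rangle$. Only isoscalar states contribute. By the OZI rule, the spectral function of $j_S$ is $1/9$ of the isovector one:

$$
\sum_n|v_n|^2\,\delta(s-s_n)=\frac{s\,R_1(s)}{108\pi^2}. \tag{10}
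$$

Now set $q_1=P$ in Eq. (2) and take the components $\mu=1$, $\nu=+$. The tensor structure equals $\pm P^+k_2$, independently of $s=P^2$. The discontinuity in $s$ therefore reads

$$
\sum_nv_n^*\,a_n(\mathbf k)\,\delta(s-s_n)=\eta\,\frac{k_2}{2}\,\sigma(s,\mathbf k^2), \tag{11}
$$

where $\eta$ is a constant phase and $\sigma(s,y)$ is the spectral function of $f_{sv}$ in its first argument.

For fixed $x,x'\ge0$ we introduce

$$
\Delta(y)=f(x,y)-f(x',y),\qquad h(s)=\frac1{s+x}-\frac1{s+x'},\qquad N(x,x')=\int ds\,s\,R_1(s)\,h(s)^2 . \tag{12}
$$

The subtraction constant cancels in $\Delta$. Assumption (A), together with Eqs. (9) and (11), gives

$$
\eta\,\frac{k_2}{4}\,\Delta(\mathbf k^2)=\sum_{n:\,I=0}h(s_n)\,v_n^*\,a_n(\mathbf k). \tag{13}
$$

We have $\sum_n|h(s_n)v_n|^2=N/(108\pi^2)$ and $\sum_{n:\,I=0}|a_n(\mathbf k)|^2\le1$. The sum in Eq. (13) is therefore absolutely convergent, uniformly in $\mathbf k$, and may be integrated term by term. The Schwarz inequality and Eq. (8) yield, for every $u$,

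$$
\boxed{\;\Big|\int du(\mathbf k)\,k_2\,\big[f(x,\mathbf k^2)-f(x',\mathbf k^2)\big]\Big|^2\le\frac{4}{27\pi^2}\,N(x,x')\,E[u]\;} \tag{14}
$$

The right-hand side contains only $R_1$ and $F_\pi$. For $x\le x'$ one has $0\le h(s)\le x'/[s(s+x')]$, and hence

$$
N(x,x')\le N(0,x')=x'^2\int\frac{ds\,R_1(s)}{s(s+x')^2}\le\Phi(x'). \tag{15}
$$

A measure concentrated at one point gives a bound of the TW type. The next three subsections use a circle, an annulus, and the whole plane.

### 2.3 An explicit bound at finite virtuality

Take $du=\sin\theta\,d\theta/2\pi$ on the circle $\mathbf k=\sqrt y\,(\cos\theta,\sin\theta)$. The integral on the left of Eq. (14) is $\sqrt y\,\Delta(y)/2$, and $E[u]=H(y)/2$ with

$$
H(y)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\cos\theta\;F_\pi\big(2y(1-\cos\theta)\big).
$$

Choosing $x'=y$, we obtain for all $x\ge0$ and $y>0$

$$
|f(x,y)-f(y,y)|^2\le\frac{8}{27\pi^2}\,\frac{N(x,y)\,H(y)}{y}. \tag{16}
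$$

At $x=0$ this bounds the difference between the single off-shell and the symmetric double off-shell form factor.

For illustration, take a monopole $F_\pi=M^2/(M^2+t)$, for which

$$
H(y)=\frac{M^2}{2y}\left[\frac{M^2+2y}{\sqrt{M^2(M^2+4y)}}-1\right].
$$

Take also $M^2=0.6$ GeV$^2$ and a $\rho$ pole plus continuum,
$$R_1(s)=4.8\,M^2\delta(s-M^2)+\tfrac32\,\theta(s-1.5\ \mathrm{GeV}^2).$$
At $y=35$ GeV$^2$ these give $H\simeq0.057$ and $N(0,y)\simeq8.0$. With $yf(y,y)\simeq0.06$ GeV from Eq. (4), we find $y|f(0,y)|\lesssim0.8$ GeV.

The TW bound as evaluated in Ref. [9] gives $4.4$ GeV at this point, while the data lie between $0.2$ and $0.3$ GeV. Our number uses model inputs in a large-$N_c$ formula and indicates only the size of the improvement.

### 2.4 A uniform bound on the double off-shell form factor

Let $0\le x\le y$ and $x'=y$. Let $\mathcal A$ be the annulus $y/2\le\mathbf k^2\le3y/2$. On $\mathcal A$ we choose
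$$du=g(\mathbf k)\,d^2\mathbf k,\qquad g=k_2\,\Delta(\mathbf k^2)^* .$$
The integral on the left of Eq. (14) is then

$$
J=\int_{\mathcal A}d^2\mathbf k\,|g|^2=\frac\pi2\int_{y/2}^{3y/2}dz\,z\,|\Delta(z)|^2 .
$$

Any two points of $\mathcal A$ satisfy $(\mathbf k-\mathbf k')^2\le6y$. Using $2|g(\mathbf k)g(\mathbf k')|\le|g(\mathbf k)|^2+|g(\mathbf k')|^2$, we get $E[u]\le\pi L(6y)\,J$. Equations (14) and (15) therefore give

$$
\int_{y/2}^{3y/2}dz\,z\,|\Delta(z)|^2\le\frac{8}{27\pi^2}\,\Phi(y)\,L(6y). \tag{17}
$$

Analyticity turns this average into a pointwise bound. Put $\varphi(\zeta)=\Delta(y+y\zeta/2)$. By (A), $\varphi$ is analytic for $|\zeta|\le2$. For large $y$ it is bounded there by $B=Cy^p$, uniformly in $x\le y$. Equation (17) implies

$$
\|\varphi\|^2\equiv\int_{-1}^1d\zeta\,|\varphi(\zeta)|^2\le\frac{32}{27\pi^2}\,\frac{\Phi(y)\,L(6y)}{y^2}.
$$

Appendix A shows that, for every integer $m\ge0$,

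$$
|\varphi(0)|\le\sqrt{m+1}\,\big(\|\varphi\|+\sqrt2\,B\,2^{-m}\big). \tag{18}
$$

We choose the smallest $m$ with $2^m\ge y^{p+1}$. Then $m=O(\ln y)$ and $B2^{-m}=O(1/y)$.

Now $f(x,y)=f(y,y)+\varphi(0)$. By Eq. (4), $f(y,y)=O(1/y)$ and $\Phi(y)=O(\ln y)$. Also, $L$ is positive and non-decreasing. Hence, for all sufficiently large $y$ and **all** $0\le x\le y$,

$$
|f(x,y)|\le C\,\frac{\ln y}{y}\,\sqrt{L(6y)}. \tag{19}
$$

By Bose symmetry this covers the entire asymptotic spacelike region, including real photons. There are three cases.

- With no information on $F_\pi$ beyond $|F_\pi|\le1$, one finds $f=O(y^{-1/2}\ln y)$. The constant at infinity considered in Ref. [9] is thus excluded by (A)–(D) alone.
- If $F_\pi=O(t^{-\kappa})$ with $0<\kappa<1$, then $f=O(y^{-(1+\kappa)/2}\ln y)$. Any power falloff of $F_\pi$ improves the TW exponent.
- If $F_\pi=O(1/t)$, as for a monopole and in perturbative QCD [3], then

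$$
\boxed{\;|F(-Q_1^2,-Q_2^2)|\le C\,\frac{(\ln Q^2)^{3/2}}{Q^2},\qquad Q^2=\max(Q_1^2,Q_2^2)\ \text{large}\;} \tag{20}
$$

The power of $Q^2$ in Eq. (20) cannot be improved, because of Eq. (4).

### 2.5 The growth of the single off-shell form factor

The logarithm in Eq. (20) can be reduced on average. In this subsection and the next we assume $F_\pi=O(1/t)$. Define

$$
W(y)=\frac{\sqrt y}{\pi}\int d^2\boldsymbol\ell\,\frac{|F_\pi(\boldsymbol\ell^2)|}{|\mathbf k-\boldsymbol\ell|},\qquad\mathbf k^2=y. \tag{21}
$$

Appendix B shows that $W(y)=L(y)+O(1)$, and that $W$ is bounded away from zero on $y\ge y_0$ for each $y_0>0$.

For $du=g\,d^2\mathbf k$ we use the weighted estimate (Schur's test)

$$
2|g(\mathbf k)g(\mathbf k')|\le|g(\mathbf k)|^2\frac{|\mathbf k|}{|\mathbf k'|}+|g(\mathbf k')|^2\frac{|\mathbf k'|}{|\mathbf k|}.
$$

It gives $E[u]\le\pi\int d^2\mathbf k\,W|g|^2$. We insert $g=k_2\Delta^*/W$, restricted to an annulus, into Eq. (14). Letting the annulus exhaust the plane, we find

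$$
\int_0^\infty dy\,\frac{y\,|f(x,y)-f(x',y)|^2}{W(y)}\le\frac{8}{27\pi^2}\,N(x,x'). \tag{22}
$$

To remove the second form factor, fix $x$, take $Y$ large, and set $x'=Y\ln^2Y$. For $y\le Y$, Eq. (20) gives $|f(x',y)|\le C(\ln x')^{3/2}/x'$. Therefore

$$
\int_{y_0}^Ydy\,\frac{y\,|f(x',y)|^2}{W(y)}\le C\,\frac{Y^2\ln^3x'}{x'^2}=O(1/\ln Y). \tag{23}
$$

By Eqs. (4) and (15), $N(x,x')\le\big(N_c/2+o(1)\big)\ln Y$. The triangle inequality, applied to Eqs. (22) and (23), now yields for every fixed $x\ge0$

$$
\boxed{\;\limsup_{Y\to\infty}\frac1{\ln Y}\int_{y_0}^Y\frac{dy}{y}\,\frac{|y\,f(x,y)|^2}{W(y)}\le\frac{4N_c}{27\pi^2}\;} \tag{24}
$$

In logarithmic mean square, $Q^2F$ can thus grow no faster than the square root of $\int_0^{Q^2}dt\,|F_\pi|$.

Suppose that $|F_\pi(t)|\le M^2/t$ for large $t$, so that $W(y)\le M^2\ln y+O(1)$. Suppose also that $y|f(x,y)|\ge c\,(\ln y)^\gamma$ for all large $y$, with $c>0$. Then Eq. (24) requires

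$$
\gamma\le\frac12,\qquad\text{and}\qquad c\le\frac{2M}{3\pi}\sqrt{\frac{N_c}{3}}\quad\text{if }\gamma=\frac12 . \tag{25}
$$

If $F_\pi$ has the perturbative falloff $O\big(1/(t\ln t)\big)$, then $W=O(\ln\ln y)$ and every $\gamma>0$ is excluded. Table 1 collects the consequences.

| Asymptotics of $Q^2F(-Q^2,0)$ | Origin | TW bound | Under (A)–(D) |
|---|---|---|---|
| $Q^2$ | incomplete VMD [9] | evaded by a subtraction | excluded |
| $(Q^2)^{1/4}$ | BaBar fit [5] | allowed | excluded if $F_\pi=O(t^{-\kappa})$, $\kappa>1/2$ |
| $\ln^2Q^2$ | constituent-quark loop, see [9] | allowed | excluded if $F_\pi=O(1/t)$ |
| $\ln Q^2$ | flat distribution amplitude [8] | allowed | excluded if $F_\pi=O(1/t)$ |
| constant | factorization [3] | allowed | not excluded |

*Table 1: Proposed asymptotic forms of the single off-shell form factor.*

The spectral quark model discussed in Ref. [9] combines a monopole $F_\pi$ with $Q^2F\sim\ln Q^2$. It therefore cannot satisfy all of (A)–(D).

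### 2.6 Vector mesons and the naive VMD model

An isoscalar vector meson $V$ contributes a pole $f_Vg_V(y)/(M_V^2+x)$ to $f_{sv}$. Here $f_V$ is its coupling to $j_S$, and $g_V(y)$ is the $V\to\pi^0\gamma^*$ form factor.

For polarization along the first axis, $a_V=k_2\,g_V(\mathbf k^2)/2$ up to a phase. Keeping only this state in Eq. (8) gives $|\int du\,k_2\,g_V|^2\le4E[u]$. The steps leading to Eqs. (16) and (22) then give

$$
y\,|g_V(y)|^2\le8H(y),\qquad\int_0^\infty dy\,\frac{y\,|g_V(y)|^2}{W(y)}\le8 . \tag{26}
$$

The first inequality provides a check of the normalization. For $y\to0$ it becomes $|g_V(0)|^2\le\frac43\langle r^2\rangle_\pi$, which is the one-state consequence of the Cabibbo–Radicati sum rule [21]. For the physical $\omega$ it reads approximately $5.3\le15$, in GeV$^{-2}$.

Since $W=O(\ln y)$, the integral $\int^\infty dy/(yW)$ diverges. This has two consequences.

1. By Eq. (26), $y|g_V(y)|$ cannot tend to a non-zero limit. A monopole $\omega\pi$ form factor is therefore asymptotically incompatible with a monopole $F_\pi$. Perturbative QCD predicts $g_V\sim1/y^2$ [22], in agreement with this.
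2. By Eq. (22), if $y f(x,y)$ has a finite limit for two values of $x$, the two limits coincide.

The naive VMD model of Ref. [1], for zero widths and $M_\rho=M_\omega=M$, is

$$
f^{\rm VMD}(x,y)=\frac{f(0,0)\,M^4}{(M^2+x)(M^2+y)} .
$$

It violates both conditions. Its failure to reproduce Eq. (4) is well known. The conflict found here is independent of that limit, which was not used in Eqs. (22) and (26).

### 2.7 Three colors

For $N_c=3$, isospin-2 states contribute to the sum rule, and Eq. (8) no longer follows. The uniform bound survives if the required falloff is assumed directly.

Define $v_n$ and $a_n$ with the full electromagnetic current, and let $n$ run over all hadronic states. Equation (10) then holds with $sR(s)/12\pi^2$ on the right, where $R$ is the full $R$ ratio. Equation (13) holds with $k_2/2$ in place of $k_2/4$. Set

$$
K_y(\mathbf k',\mathbf k)=\sum_n\frac{y}{s_n+y}\,a_n(\mathbf k')^*\,a_n(\mathbf k). \tag{27}
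$$

For $\mathbf k=\mathbf k'$ and $\mathbf k^2=y$, the weight equals the Bjorken variable up to a pion-mass correction. In that case $K_y$ is essentially the integral of the pion structure function $F_2$. We replace (C) and (D) by the following hypothesis.

**(E)** There is a function $G$, independent of $y$, such that $|K_y(\mathbf k',\mathbf k)|\le G\big((\mathbf k-\mathbf k')^2\big)$ for all large $y$ and all $\mathbf k,\mathbf k'$ in the annulus $\mathcal A$.

Apply the Schwarz inequality with the weight $y/(s_n+y)$. For $0\le x\le x'=y$, the vacuum factor is bounded by

$$
\int ds\,s\,R(s)\,h(s)^2\,\frac{s+y}{y}\le y\int\frac{ds\,R(s)}{s(s+y)}=O(\ln y).
$$

Hence, for $u$ supported in $\mathcal A$,

$$
\Big|\int du\,k_2\,\Delta\Big|^2\le C\ln y\iint du^*(\mathbf k')\,du(\mathbf k)\,K_y(\mathbf k',\mathbf k).
$$

The argument of Sect. 2.4 now applies unchanged and proves Eq. (19) with $L(y)=\int_0^ydt\,G(t)$.

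A constant $G$ amounts to a bounded forward moment, the analog of the scaling assumption of TW. A bounded $G$ with the falloff $O(1/t)$ suggested by dimensional counting gives Eq. (20). We have not derived this falloff for $N_c=3$.

## 3 Short summary

Under (A)–(D), Eq. (14) bounds differences of the pion transition form factor at arbitrary spacelike virtualities by $F_\pi$ and the vacuum polarization. For $F_\pi=O(1/t)$, it replaces the TW bound $O(1/Q)$ by the uniform bound $O\big((\ln Q^2)^{3/2}/Q^2\big)$. It also limits the mean-square growth of $Q^2F$ to $(\ln Q^2)^{1/2}$.

The limit $N_c\to\infty$ is taken before $Q^2\to\infty$, and the three-color result is conditional on (E). The exclusions concern asymptotic behavior: they do not decide between the BaBar and Belle measurements below 40 GeV$^2$. They also leave the numerical pion-pole contribution to $(g-2)_\mu$ [2] unchanged. We do not know whether the powers of the logarithms are optimal.

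## Appendix

### A From an average to a pointwise bound

We prove Eq. (18), an estimate of Nikolskii type. Let $\varphi$ be analytic with $|\varphi|\le B$ for $|\zeta|\le2$, and let $T_m$ be its Taylor polynomial of degree $m$.

Cauchy's estimate bounds the $j$th Taylor coefficient by $B2^{-j}$. Hence $|\varphi-T_m|\le B2^{-m}$ on $[-1,1]$, and

$$
\|T_m\|\le\|\varphi\|+\sqrt2\,B\,2^{-m}.
$$

Expanding $T_m$ in Legendre polynomials and applying the Schwarz inequality gives

$$
|\varphi(0)|^2=|T_m(0)|^2\le\|T_m\|^2\sum_{j=0}^m\big(j+\tfrac12\big)P_j(0)^2 .
$$

The odd terms vanish. For the even terms,

$$
P_{2i}(0)^2=\prod_{l=1}^i\Big(\frac{2l-1}{2l}\Big)^2\le\prod_{l=1}^i\frac{2l-1}{2l+1}=\frac1{2i+1}.
$$

Each term of the sum is thus below one, which proves Eq. (18).

### B The weight function

The angular integration in Eq. (21) gives

$$
W(y)=\int_0^\infty dt\,|F_\pi(t)|\;w\big(\sqrt{t/y}\big),\qquad
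w(r)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac1{\sqrt{1+r^2-2r\cos\theta}} .
$$

The function $w$ equals $1+O(r^2)$ at small $r$, has an integrable logarithmic singularity at $r=1$, and is $O(1/r)$ at large $r$. For $F_\pi=O(1/t)$ it follows that

$$
|W(y)-L(y)|\le2\,\sup_t\,|tF_\pi(t)|\int_0^\infty\frac{dr}{r}\,\big|w(r)-\theta(1-r)\big|<\infty ,
$$

uniformly in $y$. Finally, $w(r)\ge1/(1+r)$, so $W(y)$ is bounded below by a positive increasing function of $y$.
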